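# Frønsdal's quasi-Hopf twist from the Leibniz rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frønsdal's theorem describes the twists that deform standard quantum groups into quasi-Hopf algebras, among them the elliptic quantum groups. We give a short proof of existence, uniqueness and the product formula, for all of his algebras and all of his initial data. The cocycle equation follows from his linear recursion by the Leibniz rule, and the recursion follows from the product formula by a telescoping sum. The proof uses neither the Yang–Baxter equation nor the coproduct of the R-matrix.

## 1. Introduction

The main result of Frønsdal's paper [F] is Theorem 4.2, together with its solution (4.25)–(4.27). (Numbers with a dot refer to [F].) It starts from a bijection $\tau:\Gamma_1\to\Gamma_2$ between sets of simple roots, subject to a condition (4.16). It describes a twist that satisfies a shifted cocycle equation, is determined by a linear recursion, and is an infinite product.

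**Previous proofs.** Frønsdal derived the recursion from some components of the cocycle equation. As noted in [JKOS], the proof of the full equation was left open. The case of $\mathfrak{sl}_2$ was already known [BBB]. The best later proofs that I know are the following.

- Jimbo, Konno, Odake and Shiraishi [JKOS] treat $\tau=\mathrm{id}$ for symmetrizable Kac–Moody algebras, and the rotation of the diagram of $\widehat{\mathfrak{sl}}_n$. They express the factors of the product through the universal R-matrix and derive shifted coproduct and Yang–Baxter identities for them. An induction then moves the factors through an infinite product in three tensor legs.
- Arnaudon, Buffenoir, Ragoucy and Roche [ABRR] treat $\tau=\mathrm{id}$ in finite type, using the Yang–Baxter equation and a limit argument. For $\tau=\mathrm{id}$ there is also the construction of Etingof and Varchenko [EV] by intertwiners of Verma modules.
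- Etingof, Schedler and Schiffmann [ESS] treat all generalized Belavin–Drinfeld triples of finite type. They introduce left and right fixed-point operators in two and in three legs, prove from the Yang–Baxter equation that the latter commute, and show that both sides of the cocycle equation are common fixed points. Buffenoir, Roche and Terras [BRT] extend the linear-equation method to data that include affine cases.

**What is new.** We show directly that Frønsdal's recursion is *equivalent* to the cocycle equation. He asserts such an equivalence for the Hopf case in the introduction of [F0].

For an $s$-derivation $\partial$, say that $Y$ *carries $a$ to $b$* if $\partial Y=s(Y)a-bY$. By the Leibniz rule, such elements compose. The recursion says that the twist carries $1\otimes X$ to $\Delta X$, for certain elements $X$. Hence both sides of the cocycle equation carry $1\otimes1\otimes X$ to $(\Delta\otimes1)\Delta X$, and this forces them to be equal.

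This replaces the three-leg computations of [JKOS, ABRR, ESS] by coassociativity. No quasitriangularity or representation theory is needed. One argument covers every $\tau$ and all values of the parameters, including roots of unity. It also classifies all solutions of Frønsdal's triangular form and shows that (4.16) is necessary.

The recursion and the product are Frønsdal's. The description of the factors by the canonical tensor is due to [JKOS, ABRR]. The plan of showing that both sides solve one linear problem is that of [ESS], where the linear problem is a different one.

## 2. Setting and statement

### The algebra

Let $N$ be the countable set of simple roots and $\varphi$ the bilinear form of [F, Definition 2.1]. Put
$$q_{ij}=e^{\varphi(i,j)},\qquad K_i=e^{\varphi(\cdot,i)},\qquad L_i=e^{-\varphi(i,\cdot)}.$$
The commutative Hopf algebra $U^0$ is generated by the primitive elements $H_a$ and the group-like elements $K_i^{\pm1},L_i^{\pm1}$. Its shift automorphisms $s_k:H_a\mapsto H_a-H_a(k)$ satisfy
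$$s_k(K_j)=q_{kj}^{-1}K_j,\qquad s_k(L_i)=q_{ik}L_i .$$

On the free algebra in letters $F_i$, define operators $d_i$ and $d_i'$ that delete one letter $F_i$ from a word and sum over all ways of doing so. The operator $d_i$ inserts a factor $q_{ki}$ for each $F_k$ to the left of the deleted letter. The operator $d_i'$ inserts $q_{ik}$ for each $F_k$ to its right. Deleting two given letters in either order gives the same factor, so $d_id'_j=d'_jd_i$.

Pair this algebra with the free algebra in letters $E_i$ by letting $\langle1,y\rangle$ be the constant term of $y$ and setting $\langle E_iu,y\rangle=-\langle u,d_iy\rangle$. Induction on $u$ gives $\langle uE_i,y\rangle=-\langle u,d_i'y\rangle$.

Let $U^+$ and $U^-$ be the quotients by the radicals of this pairing. They are graded by word length, $U^\pm=\bigoplus_p U_p^\pm$. Passing to these quotients is Frønsdal's removal of the "constants": the $d_i,d_i'$ descend to $U^-$, and only scalars are killed by all $d_i$.

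Frønsdal's algebra $\mathcal A'$ is the algebra $U$ generated by $U^-,U^0,U^+$, with
$$E_kh=s_k(h)E_k,\qquad hF_k=F_ks_k(h)\quad(h\in U^0),\qquad [E_i,F_j]=\delta_{ij}(K_i-L_i),$$
$$\Delta E_i=E_i\otimes L_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i\otimes F_i .$$
Here $E_i,F_i$ are his $f_i,f_{-i}$, and $\Delta$ is the opposite of his coproduct.

The proof quotes only the basic structure of $U$: *it is a Hopf algebra, and multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective* (see [F0], [L, Ch. 3], [H]). Let $\eta$ be the counit and $B=U^-U^0$. Let $\pi:B\to U^0$ be the algebra map that fixes $U^0$ and kills every $F_i$.

Let $\Theta=\sum u_\nu\otimes y_\nu=1-\sum_i E_i\otimes F_i+\cdots$ be the formal sum over dual bases of the finite-dimensional multihomogeneous components of $U^+$ and $U^-$. Then
$$(1\otimes d_i)\Theta=-(E_i\otimes1)\Theta,\qquad(1\otimes d'_i)\Theta=-\Theta(E_i\otimes1).\tag{1}$$
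Indeed, pairing the second leg with $u\in U^+$ turns both sides of the first identity into $-E_iu$, and both sides of the second into $-uE_i$.

### Derivations

Extend $s_j$ to $B$ by $s_j(F_i)=F_i$. For $y\in U^-$ and $h\in U^0$ put
$$\partial_j(yh)=K_j\,d_j(y)\,h,\qquad\partial'_j(yh)=d'_j(y)\,L_j\,h .$$
Since $F_kK_j=q_{kj}K_jF_k$ and $L_jF_k=q_{jk}F_kL_j$, these operators replace one letter $F_j$ of $y$, in place, by $K_j$ or by $L_j$. Thus both obey the Leibniz rule
$$\partial(vw)=\partial(v)\,w+s_j(v)\,\partial(w)\qquad(v,w\in B),$$
where $s_j$ compensates for the missing letter when Cartan factors are moved to the right. On $B$ we have
$$\Delta s_j=(1\otimes s_j)\Delta,\qquad\Delta\partial_j=(1\otimes\partial_j)\Delta,\tag{2}$$
$$E_jv-s_j(v)E_j=\partial_jv-\partial_j'v.\tag{3}$$
Each identity holds on generators, and its two sides obey the same product rule.

**On tensors, $s_j,\partial_j,\partial_j',\pi$ and $\eta$ always act on the last leg.**

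### The theorem

A *series* is a formal power series in a fixed set of commuting variables, for example a single $\epsilon$. A *matrix series* is a series without constant term whose coefficients are $N\times N$ matrices with finitely many nonzero entries. All sums below are then finite in each coefficient.

A series $J$ with coefficients in $\bigoplus_p U^+_p\otimes U^-_pU^0$ is *triangular* if its constant term and its component $p=0$ both equal $1$. Put $J_{1,23}=(1\otimes\Delta)J$, $J_{12,3}=(\Delta\otimes1)J$ and $J_{23}=1\otimes J$. The cocycle equation is
$$J_{1,23}\,J_{23}=J_{12,3}\,G,\tag{C}$$
where $G$ is a series with coefficients in $U\otimes U\otimes U^0$. This is (4.4) with the legs $3,1,2$ renamed $1,2,3$. Our $J$ and $G$ are Frønsdal's $F$ and $F\Phi$.

Let $m$ be a scalar matrix series, and regard $K$ and $L$ as diagonal matrices. Put
$$Q_{ij}=L_iK_j^{-1},\quad M=LmK^{-1}=(m_{ij}Q_{ij}),\quad x=m+m^2+\cdots,\quad X_j=\sum_kx_{kj}E_k .$$
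Write $i\to j$ if $m_{ij}\ne0$. Call $m$ *admissible* if
$$s_k(Q_{ij})=s_l(Q_{ij})\quad\text{whenever } i\to j\text{ and }k\to l .$$
Equivalently, $Q_{ij}$ commutes with $E_kF_l$ for all such pairs.

Frønsdal's case is $m_{\sigma,\tau\sigma}=\epsilon_\sigma$, with all other entries zero. Admissibility is then exactly (4.16). If $\Gamma_1$ is infinite, we take the $\epsilon_\sigma$ to be independent variables.

**Theorem.**

**(A)** *Let $m$ be admissible. For each $n\ge1$ there is an algebra map $\theta_n:U^-\to B$ with $\theta_n(F_i)=\sum_jF_j(M^n)_{ij}$. Put*
$$\Theta_n=(1\otimes\theta_n)\Theta,\qquad J=\Theta_1\Theta_2\Theta_3\cdots,\qquad G=\pi(J_{1,23}).$$
*Then $J$ is triangular and* (C) *holds. Among series over $U\otimes B$ with image $1$ under $\pi$, the series $J$ is the unique solution of*
$$\partial_jJ=s_j(J)(1\otimes X_j)-\Delta(X_j)\,J\qquad(j\in N),\tag{R}$$
*and $\Theta_n$ is the unique solution of*
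$$\partial_j\Theta_n=-\sum_i\bigl(E_i\otimes(M^nK)_{ij}\bigr)\Theta_n\qquad(j\in N).\tag{4}$$

**(B)** *Every solution $(J,G)$ of* (C) *with $J$ triangular arises in this way from a unique admissible $m$.*

## 3. Proof

We use one uniqueness principle:

> **(U)** Let $Z$ be a series with last leg in $B$ and $\pi Z=0$. Suppose that $\partial_jZ=s_j(Z)a_j-b_jZ$ for all $j$, where the series $a_j,b_j$ have no constant term. Then $Z=0$.

Indeed, a nonzero coefficient $z$ of least degree would be killed by every $\partial_j$. Its last leg would lie in $U^0$, so $z=\pi z=0$.

### Step 1. The recursion in terms of $m$

*For any scalar matrix series $m$ and any series $J$ over $U\otimes B$, the recursion* (R) *is equivalent to the pair of conditions*
$$s_kJ=s_jJ\quad\text{whenever }k\to j,\tag{5}$$
$$\partial_jJ=\sum_km_{kj}\bigl(\partial'_kJ-(E_k\otimes L_k)J\bigr)\qquad(j\in N).\tag{6}$$

By (3) and the formula for $\Delta E_k$, (R) reads
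$$\partial_jJ=\sum_kx_{kj}\Bigl[(s_jJ-s_kJ)(1\otimes E_k)-\partial_kJ+\partial'_kJ-(E_k\otimes L_k)J\Bigr].$$
The subspaces $B$ and $BE_k$ $(k\in N)$ are independent. The components in $U\otimes BE_k$ say that $s_kJ=s_jJ$ whenever $x_{kj}\neq0$. This is equivalent to (5), because $x=m+m^2+\cdots$ and $m=x-x^2+\cdots$. The component in $U\otimes B$ is the equation of row vectors
$$(\partial_kJ)_k\,(1+x)=\bigl(\partial'_kJ-(E_k\otimes L_k)J\bigr)_k\;x .$$
This is (6), because $x(1+x)^{-1}=m$.

### Step 2. The recursion implies the cocycle equation

Let $J$ be triangular and satisfy (R), and put $G=\pi(J_{1,23})$. Fix $j$, and say that $Y$ *carries $a$ to $b$* if $\partial_jY=s_j(Y)a-bY$. If $Y'$ carries $a$ to $b$ and $Y$ carries $b$ to $c$, then $YY'$ carries $a$ to $c$:
$$\partial_j(YY')=\bigl(s_j(Y)b-cY\bigr)Y'+s_j(Y)\bigl(s_j(Y')a-bY'\bigr)=s_j(YY')a-cYY'.$$
Take
$$a=1\otimes1\otimes X_j,\qquad b=1\otimes\Delta X_j,\qquad c=(1\otimes\Delta)\Delta X_j=(\Delta\otimes1)\Delta X_j .$$
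Then:

- $J_{23}$ carries $a$ to $b$, by (R).
- $J_{1,23}$ carries $b$ to $c$, by $1\otimes\Delta$ applied to (R), together with (2).
- $J_{12,3}$ carries $a$ to $c$, by $\Delta\otimes1$ applied to (R).
- $G$ carries $a$ to $a$. Its last leg lies in $U^0$, so $\partial_jG=0$ and $(1\otimes1\otimes E_k)G=s_k(G)(1\otimes1\otimes E_k)$. Moreover $s_kG=s_jG$ when $x_{kj}\ne0$, by Step 1 and (2).

So both sides of (C) carry $a$ to $c$, for every $j$. Both have image $G$ under $\pi$, since $\pi J=1$. By (U) they are equal.

### Step 3. The factors

*For admissible $m$, the map $\theta_n$ is well defined, and $\Theta_n$ satisfies* (4) *and*
$$\partial'_j\Theta_n=-s_j(\Theta_n)\sum_iE_i\otimes(M^nL)_{ij}.\tag{7}$$

Let $\alpha=(i\to\cdots\to j)$ and $\beta=(k\to\cdots\to l)$ be paths of length $n$. Let $Q_\alpha$ be the product of the $Q$'s along $\alpha$. By admissibility, $s_v(Q_\alpha)=[\alpha|\beta]\,Q_\alpha$ with the same scalar $[\alpha|\beta]$ for all vertices $v$ of $\beta$. We claim that
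$$q_{jl}\,[\alpha|\beta]=q_{ik}\,[\beta|\alpha].$$
For $n=1$, use $s_v(Q_{ij})=q_{iv}q_{vj}Q_{ij}$, computing $[\alpha|\beta]$ at $v=k$ and $[\beta|\alpha]$ at $v=j$. Both sides equal $q_{ik}q_{kj}q_{jl}$. For general $n$, multiply these identities for the $r$-th arrows of $\alpha$ and $\beta$ over all $r$. The intermediate $q$'s cancel.

For $z=F_lQ_\beta$, the claim and its version with $\alpha,\beta$ exchanged give
$$s_j(z)\,K_jQ_\alpha=q_{lj}\tfrac{[\beta|\alpha]}{[\alpha|\beta]}\,K_jQ_\alpha\,z=q_{ki}\,K_jQ_\alpha\,z,$$
$$L_jQ_\alpha\,z=q_{jl}\tfrac{[\alpha|\beta]}{[\beta|\alpha]}\,s_j(z)\,L_jQ_\alpha=q_{ik}\,s_j(z)\,L_jQ_\alpha .$$
The final scalars depend only on $i$ and $k$. Summing over paths, we may therefore replace $Q_\alpha$ by $(M^n)_{ij}$ and $z$ by $\theta_n(F_k)$ in the outer terms.

Define $\theta_n$ first on the free algebra. On the image of a word, $\partial_j$ replaces one factor $\theta_n(F_i)$ by $K_j(M^n)_{ij}$ and applies $s_j$ to the factors on its left. Moving the new factor to the left end produces exactly the scalars in the definition of $d_i$. For $\partial'_j$, moving $L_j(M^n)_{ij}$ to the right end produces those of $d_i'$. Hence
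$$\partial_j\theta_n(y)=\sum_i(M^nK)_{ij}\,\theta_n(d_iy),\qquad\partial'_j\theta_n(y)=\sum_is_j\bigl(\theta_n(d'_iy)\bigr)(M^nL)_{ij}.\tag{8}$$

If a homogeneous $y$ of positive length lies in the radical, so does each $d_iy$. By induction on the length, (8) gives $\partial_j\theta_n(y)=0$ for all $j$, so $\theta_n(y)=\pi\theta_n(y)=0$. Thus $\theta_n$ descends to $U^-$. Now (1) and (8) give (4) and (7).

### Step 4. The product telescopes

Each $\Theta_n$ is triangular, and $\Theta_n-1$ has order at least $n$. So $J=\Theta_1\Theta_2\cdots$ converges and is triangular. Admissibility says that $s_kM=s_jM$ when $k\to j$, so every $\Theta_n$, and hence $J$, satisfies (5).

Fix $j$ and put
$$D=\partial_j-\sum_km_{kj}\partial'_k,\qquad w_n=\sum_iE_i\otimes(M^nK)_{ij}.$$
On series satisfying (5), $D$ obeys the Leibniz rule with $s_j$. Since $M^nLm=M^{n+1}K$, equations (4) and (7) give
$$D\Theta_n=-w_n\Theta_n+s_j(\Theta_n)\,w_{n+1}.$$
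In the Leibniz expansion of a product, the intermediate terms cancel:
$$D(\Theta_1\cdots\Theta_n)=-w_1\,\Theta_1\cdots\Theta_n+s_j(\Theta_1\cdots\Theta_n)\,w_{n+1}.$$
As $n\to\infty$ we have $w_{n+1}\to0$, so $DJ=-w_1J$. This is (6), because $w_1=\sum_km_{kj}E_k\otimes L_k$.

Step 1 now gives (R), and Step 2 gives (C). The two uniqueness assertions are cases of (U). This proves (A).

### Step 5. The converse

Let $(J,G)$ satisfy (C), with $J$ triangular. Applying $\pi$ gives $G=\pi(J_{1,23})$, and so $\eta G=J$.

Write the component $p=1$ of $J$ as $-\sum E_i\otimes F_jT_{ij}$, with $T$ a matrix series over $U^0$. Put $x=\eta(T)$ and $m=x(1+x)^{-1}$, so that $\eta\partial_jJ=-X_j$. Applying $\eta\partial_j$ to (C), with the Leibniz rule and (2), gives
$$\partial_jJ-s_j(J)(1\otimes X_j)=-\Delta(X_j)J .$$
This is (R), so (5) and (6) hold.

The part of (6) with first leg in $U_1^+$ is $TK=(1+T)Lm$. Hence
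$$M=(1+T)^{-1}T,\qquad T=M+M^2+\cdots.\tag{9}$$
By (5), $s_kT=s_lT$ when $k\to l$. The same then holds for $M$, so $m$ is admissible. By the uniqueness in (A), $J$ is the product attached to $m$. Finally, (9) holds for any $m$ that yields $J$, so $m$ is unique. This proves (B). ∎

## 4. Frønsdal's formulation

**The formulas.** Take $m_{\sigma,\tau\sigma}=\epsilon_\sigma$, with $\epsilon_\sigma=k_\sigma\epsilon\neq0$ constant along $\tau$-orbits as in [F]. The nonzero entries of $M^n$ are $\epsilon_\sigma^n\,Q(\sigma,\tau^n\sigma)$, where
$$Q(\sigma,\tau^n\sigma)=Q_{\sigma,\tau\sigma}\,Q_{\tau\sigma,\tau^2\sigma}\cdots Q_{\tau^{n-1}\sigma,\tau^n\sigma}.$$
This is the groupoid rule (4.19). After moving Cartan factors to the right, $J$ is a sum of numerical multiples of terms
$$(\text{word in the }E_{\sigma_r})\otimes(\text{word in the }F_{\tau^{n_r}\sigma_r})\prod_r\epsilon_{\sigma_r}^{n_r}\,Q(\sigma_r,\tau^{n_r}\sigma_r).$$
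The algebra map $\pi\Delta$ sends $F_i$ to $F_i\otimes1$ and $Q_{ij}$ to $Q_{ij}\otimes Q_{ij}$. So $G$ is obtained by repeating the product of $Q$'s in the third leg. This gives (4.17) and (4.20).

Since $X_\rho=\sum_{\tau^n\sigma=\rho}\epsilon_\sigma^nE_\sigma$, the recursion (R) is (4.18), with the $q$-commutator written as $(1\otimes E_\sigma)J-s_\sigma(J)(1\otimes E_\sigma)$. The product $\Theta_1\Theta_2\cdots$ and equation (4) are (4.25)–(4.27).

The hypothesis in [F] that $\tau$ extends to an isomorphism of subalgebras was not needed. Admissibility is automatic if $\tau=\mathrm{id}$ or if the $Q_{\sigma,\tau\sigma}$ are central. These cases give the elliptic quantum groups of face and vertex type.

**Uniqueness.** The first-order term (4.15) cannot by itself determine a solution. One may replace $\epsilon$ by $\epsilon+\epsilon^2$, or take $\Gamma_1=\emptyset$ and $J=\exp(\epsilon^2H_a\otimes H_a)$. Frønsdal's proof starts from the triangular ansatz (4.17), and his uniqueness assertion has to be read within it.

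Part (B) gives the exact statement. Condition (4.15) fixes $m$ to first order, and the higher-order terms of $m$ are the only remaining freedom.

Frønsdal's ansatz also requires the coefficient of $\epsilon^n$ in $T$ to be supported on the pairs $(\sigma,\tau^n\sigma)$, with each entry a multiple of a group-like element (see (4.22)). This removes the remaining freedom whenever no nonempty product of the $L_iK_i^{-1}$ equals $1$, as in every quantized Kac–Moody algebra. Indeed, by (9), the first higher-order term of $m$, say of order $n$, would add a nonzero multiple of $L_\sigma K_{\tau^n\sigma}^{-1}$ to $k_\sigma^nQ(\sigma,\tau^n\sigma)$. These two group-like elements are distinct, so the sum is not a multiple of a group-like element.

**The modified Yang–Baxter relation.** This consequence is the only place where the R-matrix enters. The standard R-matrix satisfies $R\Delta=\Delta^{\mathrm{op}}R$ and $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ [F0]. Put
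$$\tilde R=J_{21}^{-1}RJ,\qquad\tilde R_{12,3}=G_{213}^{-1}R_{12}G,$$
and let $\Omega_{123}$ be the common value of the two sides of (C). Its two expressions give
$$R_{23}\Omega_{123}=\Omega_{132}\tilde R_{23},\qquad R_{12}\Omega_{123}=\Omega_{213}\tilde R_{12,3}.$$
Multiply the Yang–Baxter equation on the right by $\Omega_{123}$, move $\Omega$ to the left by these rules, and cancel $\Omega_{321}$. The result is Frønsdal's relation (1.3):
$$\tilde R_{12}\tilde R_{13,2}\tilde R_{23}=\tilde R_{23,1}\tilde R_{13}\tilde R_{12,3}.$$
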